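\documentclass[letterpaper,12pt]{article}

\title{\bf Independent graphs in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph is independent in $\ell_\infty^d$ if it has a placement at which
its edge lengths can be varied freely. Such a graph is a union of $d$
forests. The converse is the open problem of extending Laman's theorem to
the maximum norm in dimension $d \geq 3$. We settle this problem up to a
lower order term in the dimension: every simple graph that is a union of
$k$ forests is independent in $\ell_\infty^d$ for
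$d = k + O(\sqrt{k \log k})$. No edge is discarded, and the bound depends
neither on the number of vertices nor on their degrees. The exact statement
$d = k$ remains open.
\end{abstract}

\section{Introduction}

The \emph{maximum norm} $\|x\| = \max(x_1,-x_1,\ldots,x_d,-x_d)$ is a
tropical Laurent polynomial on $\rr^d$. The resulting normed space is
denoted $\ell_\infty^d$. Let $G = (V,E)$ be a finite simple graph. A
\emph{placement} of $G$ is a map $p : V \rightarrow \rr^d$, and the
\emph{length map} of $G$ is the piecewise-linear map
\begin{equation}
\label{lengthmap}
(\rr^d)^V \,\rightarrow\, \rr^E, \qquad
p \,\mapsto\, \bigl( \, \|p(u) - p(v)\| \, \bigr)_{uv \in E}.
\end{equation}
We call $G$ \emph{independent in $\ell_\infty^d$} if the image of
(\ref{lengthmap}) has an interior point. The smallest such $d$ is the
\emph{independence dimension} $\iota(G)$. The \emph{arboricity} $a(G)$ is
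the smallest number of forests whose union is $G$. One always has
$\iota(G) \geq a(G)$, and the problem is whether equality holds. In the
language of rigidity theory, it asks whether every edge-disjoint union of
$d$ spanning trees has a minimally rigid placement in $\ell_\infty^d$.

Kitson and Power \cite{KP} proved this for $d=2$, and Kitson \cite{Ki}
extended it to all polyhedral planes. For $d \geq 3$ it is the case
$q = \infty$ of the spanning tree conjecture for the spaces $\ell_q^d$,
which for $1<q<\infty$, $q \neq 2$, appears in \cite[Remark 3.16]{KP} and
\cite{DKN}. Clinch and Kitson \cite[\S 6]{CK} pose the question for
$\ell_\infty^d$ in a stronger form, with the trees prescribed. Dewar
\cite[Proposition 3.12]{De} found a rigid placement of the complete graph
$K_{2d}$. For an arbitrary graph, adding one vertex at a time gives
$\iota(G) \leq 2a(G)-1$, and we know of no better bound in the literature.
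Realizing \emph{all} distance functions on $G$, rather than an open set of
them, is a different problem; see \cite{FHJV, PSZ}.

This paper removes the factor two. We show that
\[ \iota(G) \,\,=\,\, a(G) \,+\, O\bigl(\sqrt{a(G) \log a(G)}\,\bigr) \]
uniformly over all graphs. We do not prove that $\iota(G) = a(G)$.

Section 2 describes the regions of linearity of the length map, and
Section~3 states our results. In Section 4 we give a combinatorial criterion
for independence. It splits each vertex in two according to a linear order,
a device that we take from Bernstein's tropical analysis of rank two matrix
completion \cite{Be}. In Section 5 we find a good order by placing the
vertices at random on a circle. Section 6 completes the proof. Its random
choice of colors is in the spirit of the bound on star arboricity by Alon,
McDiarmid and Reed \cite{AMR}. That bound depends on the maximum degree.
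Ours does not, because the criterion can be applied layer by layer. In
Section 7 we derive an algebraic consequence.

\section{The length map of a graph}

Write $[d] = \{1,\ldots,d\}$. An edge $uv$ has \emph{color} $i \in [d]$ in
the placement $p$ if $|p_i(u)-p_i(v)|$ is positive and strictly larger than
$|p_j(u)-p_j(v)|$ for all $j \neq i$. The placement is
\emph{well-positioned} if every edge has a color. The following description
of independence is essentially contained in \cite{KP, Ki}.

\begin{thm}
\label{charac}
For a graph $G$ and $d \geq 1$ the following are equivalent:
\begin{itemize}
\item[(a)] The graph $G$ is independent in $\ell_\infty^d$;
\item[(b)] At some well-positioned placement, the Jacobian of the length map
has linearly independent rows;
\item[(c)] In some well-positioned placement, the edges of each color form a
forest.
\end{itemize}
\end{thm}

\begin{proof}
The well-positioned placements form a dense union of finitely many open
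cones, on each of which the colors and the signs of the maximal coordinates
are constant. On the closure of such a cone the length map is linear, and
its matrix is the direct sum of oriented incidence matrices of the $d$ color
classes. Hence (a) holds if and only if one of these matrices has
independent rows. The rows of an oriented incidence matrix are independent
if and only if the graph is a forest.
\end{proof}

A placement as in (c) is called \emph{independent}. Such placements form an
open set, and they remain independent when a zero coordinate is appended.
Part (c) shows that $\iota(G) \geq a(G)$.

We shall create distinct colors by means of a tropical determinant. The next
lemma is the standard duality for the assignment problem, in the form that
we need. A \emph{transversal} of a family of sets $(O_e)_{e \in F}$ is an
injective map $\mu$ on $F$ with $\mu(e) \in O_e$ for all $e$.

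\begin{lemma}
\label{assignment}
Let $(O_e)_{e \in F}$ be a family of subsets of a finite set $C$ that has a
transversal. Let $c_{e,i}$, for $e \in F$ and $i \in O_e$, be real numbers
that are linearly independent over $\qq$. Then there is a non-empty open set
of vectors $y \in \rr^C$ for which each of the maxima
\[ \max_{i \in O_e} \,\, (y_i + c_{e,i}), \qquad e \in F, \]
is attained exactly once, and at different indices for different $e$.
\end{lemma}

\begin{proof}
Let $\mu$ be the transversal that maximizes $\sum_e c_{e,\mu(e)}$. It is
unique, by linear independence. Form a directed graph on $\mu(F)$ with an
arc from $\mu(e)$ to each other element $i$ of $O_e \cap \mu(F)$, of length
$c_{e,\mu(e)} - c_{e,i}$. Shifting $\mu$ along a directed cycle gives
another transversal, so every directed cycle has positive length. This stays
true after all lengths are decreased by a small $\delta > 0$. For
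$i \in \mu(F)$ let $y_i$ be the smallest decreased length of a directed path
ending at $i$, the trivial path included. Then
\[ y_i + c_{e,i} \,\,\leq\,\, y_{\mu(e)} + c_{e,\mu(e)} - \delta \]
for every arc from $\mu(e)$ to $i$. Take $y_i$ very negative for
$i \notin \mu(F)$. The maximum for $e$ is now attained only at $\mu(e)$, and
this is an open condition on $y$.
\end{proof}

\section{Results on the independence dimension}

For $S \subseteq V$ let $e(S)$ be the number of edges with both ends in $S$.
We say that $G$ has \emph{density at most $k$} if $e(S) \leq k|S|$ for all
$S \subseteq V$. This holds for a union of $k$ forests. Throughout the paper
$k$ is a positive integer and
\begin{equation}
\label{constants}
D = 2k(k+1), \quad\,\,
\Lambda = \ln\bigl(3D(D^2+1)\bigr), \quad\,\,
s = \bigl\lceil \, 3\Lambda + \sqrt{2(k+1)\Lambda} \,\, \bigr\rceil .
\end{equation}

\begin{thm}
\label{main}
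Every simple graph of density at most $k$ is independent in $\ell_\infty^d$
for $\, d = k+1+3s$.
\end{thm}

Since $\Lambda = 6 \ln k + O(1)$, we have
$3s = (3\sqrt{12}+o(1))\sqrt{k \ln k}$. This gives the statement announced
in the Introduction.

\begin{cor}
\label{arboricity}
There is an absolute constant $C$ such that every simple graph of arboricity
$a \geq 2$ satisfies
\[ a \,\,\leq\,\, \iota(G) \,\,\leq\,\, a + C \sqrt{a \ln a}. \]
For all sufficiently large $a$ one can take $C = 11$.
\end{cor}

\begin{ex}
Let $G$ be $\Delta$-regular with $\Delta \geq 2$. Its density is at most
$\lceil \Delta/2 \rceil$ and its arboricity exceeds $\Delta/2$. Hence
$\iota(G) = \Delta/2 + O(\sqrt{\Delta \log \Delta})$. Adding one vertex at a
time only gives $\iota(G) \leq \Delta$.
\end{ex}

The length map is the tropicalization of a Laurent polynomial map, and
Theorem \ref{main} lifts to any field. Let $K$ be a field, let $x_{v,i}$ be
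indeterminates for $v \in V$ and $i \in [d]$, and for each edge $uv$ set
\begin{equation}
\label{laurent}
F_{uv} \quad = \quad \sum_{i=1}^d
\Bigl( \alpha_{uv,i} \frac{x_{u,i}}{x_{v,i}} \,+\,
\beta_{uv,i} \frac{x_{v,i}}{x_{u,i}} \Bigr),
\qquad \alpha_{uv,i},\, \beta_{uv,i} \in K^*.
\end{equation}

\begin{cor}
\label{algebraic}
The $F_{uv}$ are algebraically dependent if $d < a(G)$. They are
algebraically independent if $d \geq \iota(G)$, and hence if $a(G) \leq k$
and $d \geq k+1+3s$. This holds in every characteristic and for all non-zero
coefficients.
\end{cor}

Theorem \ref{main} is proved in Sections 4--6, and Corollary \ref{algebraic}
in Section 7.

\section{Splitting the vertices}

Fix a partition $V = L \cup W$. We think of $W$ as already placed and of $L$
as a new layer. An edge is \emph{internal} if both of its ends lie in $L$,
and it is an \emph{anchor} if exactly one does. Each $u \in L$ is given two
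\emph{nodes} $u^+$ and $u^-$. A \emph{splitting} of $L$ consists of:
\begin{itemize}
\item an injective map $t : L \rightarrow [0,1]$;
\item a linear order on the $2|L|$ nodes;
\item for each $u \in L$, a partition of $[d]$ into two possibly empty
\emph{palettes} $C(u^+)$ and $C(u^-)$.
\end{itemize}
A splitting assigns an \emph{owner} and a set $O_e \subseteq [d]$ of
\emph{options} to each edge $e$ that meets $L$. An internal edge $e = uv$
with $t_u < t_v$ is regarded as joining the nodes $u^+$ and $v^-$. Its owner
is the later of these two nodes, and $O_e = C(u^+) \cap C(v^-)$. An anchor
$e = uw$ with $u \in L$ is owned by $u^+$, and $O_e = C(u^+)$. The splitting
is \emph{admissible} if, for every node, the option sets of the edges that
it owns have a transversal.

\begin{thm}
\label{criterion}
If $G[W]$ is independent in $\ell_\infty^d$ and $L$ has an admissible
splitting, then $G$ is independent in $\ell_\infty^d$.
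\end{thm}

\begin{proof}
We start from a degenerate placement $P$ in which each edge is tied between
exactly its options. For $u \in L$ let $\sigma_i(u) = 1$ if $i \in C(u^+)$
and $\sigma_i(u) = -1$ otherwise. Set
\[ P_i(u) \,=\, 3 - t_u + \sigma_i(u) \quad \hbox{for } u \in L,
\qquad\quad P(w) \,=\, 0 \quad \hbox{for } w \in W. \]
Let $e = uv$ be internal with $\delta = t_v - t_u > 0$. Then
$P_i(u) - P_i(v)$ equals $\delta + 2$ for $i \in O_e$, and it equals
$\delta$ or $\delta-2$ otherwise. Let $e = uw$ be an anchor. Then
$P_i(u) - P_i(w)$ equals $4 - t_u$ for $i \in O_e$, and it equals $2 - t_u$
otherwise. All option sets are non-empty, by admissibility. So in both cases
the largest absolute value is attained exactly on $O_e$, with positive sign.

Next we break the ties. Let $q$ be an independent placement of $G[W]$. After
a perturbation, its coordinates are linearly independent over $\qq$. Given a
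vector $y(x) \in \rr^{C(x)}$ for each node $x$, we define
\[ p_i(u) \,=\, \begin{cases}
P_i(u) + \varepsilon \, y_i(u^+) & \hbox{if } i \in C(u^+), \\
P_i(u) - \varepsilon \, y_i(u^-) & \hbox{if } i \in C(u^-),
\end{cases}
\qquad\quad p(w) \,=\, \varepsilon \, q(w). \]
For small $\varepsilon > 0$ the edges inside $W$ keep their colors. The
color of an edge $e$ owned by a node $x$ is the index that attains
\begin{equation}
\label{micro}
\max_{i \in O_e} \,\, \bigl( y_i(x) + c_{e,i} \bigr),
\end{equation}
provided that this index is unique. Here $c_{e,i} = y_i(x')$ if $e$ joins
$x$ to the earlier node $x'$, and $c_{e,i} = -q_i(w)$ if $e$ is an anchor
with end $w \in W$.

We choose the vectors $y(x)$ one at a time, in the order of the nodes,
keeping all their coordinates and those of $q$ linearly independent over
$\qq$. When we reach $x$, the numbers $c_{e,i}$ for the edges owned by $x$
have been fixed. Since $G$ is simple, these edges lead to distinct vertices,
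so the numbers $c_{e,i}$ are linearly independent. Lemma \ref{assignment}
provides an open set of vectors $y(x)$ for which the maxima (\ref{micro})
are attained at unique and distinct indices. We pick $y(x)$ in this set,
outside the countably many hyperplanes that would spoil linear independence.
In the end $p$ is well-positioned, and the edges owned by any one node have
distinct colors.

Fix a color $i$. Each $u \in L$ has exactly one node whose palette contains
$i$. List $W$ first, and then $L$ in the order of these nodes. An edge of
color $i$ that meets $L$ is owned by the chosen node of its later end. Hence
each vertex of $L$ has at most one edge of color $i$ to an earlier vertex.
The edges of color $i$ inside $W$ form a forest, so all edges of color $i$
form a forest.
\end{proof}

\begin{ex}
Take $L = \{u\}$ and $C(u^+) = [d]$. This splitting is admissible when $u$
has degree at most $d$. A union of $k$ forests always has a vertex of degree
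at most $2k-1$, so we recover the bound $\iota(G) \leq 2a(G)-1$.
\end{ex}

\begin{ex} $(G = K_4,\, d=2)$
Let $L = \{1,2,3,4\}$ and $t = (0,\frac13,\frac23,1)$. Give
$1^+,2^+,3^+,4^+$ the palettes $\{1,2\},\{1\},\{2\},\emptyset$, and order
the nodes that meet edges as $1^+,2^-,3^-,2^+,4^-,3^+$. The node $4^-$ owns
$14$ and $24$, with options $\{1,2\}$ and $\{1\}$. Each of the other four
edges has one option and an owner of its own. After scaling and translating,
the construction gives a placement such as
\[ (3,3), \quad (2,-4), \quad (-5,1), \quad (-6,-7). \]
Its color classes are the paths $\{13,23,24\}$ and $\{12,14,34\}$.
\end{ex}

\section{Vertices on a circle}

Let $f_u$ denote the number of anchors at $u \in L$. We call $L$ a
\emph{layer} if it is non-empty, each of its vertices has degree at most $D$
in $G$, and
\begin{equation}
\label{layer}
e(S) \,+\, \sum_{u \in S} f_u \,\,\leq\,\, (k+1)\,|S|
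\qquad \hbox{for all } S \subseteq L.
\end{equation}
In this section we choose the map $t$ and the order of the nodes for a
layer. The \emph{load} of a node is the number of edges that it owns. It
does not depend on the palettes.

\begin{prop}
\label{loads}
For every layer $L$ there exist $t$ and an order of the nodes such that the
loads of $u^+$ and $u^-$ sum to at most $k+1+s$, for all $u \in L$.
\end{prop}

We first share the internal edges fractionally. Let
$\gamma(z) = \min(1,\max(0,\frac12+z))$, and write $N(u)$ for the set of
neighbors of $u$ in $L$.

\begin{lemma}
\label{potential}
For every layer $L$ there exists $\theta \in \rr^L$ such that
\[ f_u \,+ \sum_{v \in N(u)} \gamma(\theta_u - \theta_v) \,\,\leq\,\, k+1
\qquad \hbox{for all } u \in L. \]
\end{lemma}

\begin{proof}
Consider non-negative numbers $x_{uv}$ and $x_{vu}$ with sum $1$ for each
internal edge $uv$, subject to
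\begin{equation}
\label{capacity}
\sum_{v \in N(u)} x_{uv} \,\,\leq\,\, k+1-f_u \qquad \hbox{for } u \in L.
\end{equation}
By (\ref{layer}) and Hall's theorem, the internal edges can be assigned to
their ends so that $u$ receives at most $k+1-f_u$ of them. Thus our polytope
is non-empty. Minimize $\frac12 \sum (x_{uv}^2 + x_{vu}^2)$ over it. All
constraints are linear, so there are Lagrange multipliers $\lambda_u$ for
(\ref{capacity}). For each internal edge, the optimal $x_{uv}$ then
minimizes
\[ \tfrac12 x^2 + \tfrac12 (1-x)^2 + \lambda_u x + \lambda_v (1-x) \]
over $x \in [0,1]$. This means
$x_{uv} = \gamma\bigl((\lambda_v-\lambda_u)/2\bigr)$. Take
$\theta = -\lambda/2$.
\end{proof}

Now choose the $t_u$ independently and uniformly from $[0,1)$, and order the
nodes by increasing value of
\begin{equation}
\label{times}
\tau(u^-) \,=\, \theta_u + t_u, \qquad\quad
\tau(u^+) \,=\, \theta_u + t_u + \tfrac12.
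\end{equation}
Almost surely there are no ties among the $t_u$ or among these values. We
say that $u$ owns an edge if one of its nodes does. The point of
(\ref{times}) is that ownership depends only on the relative position of the
two ends on the circle $\rr/\mathbb{Z}$.

\begin{lemma}
\label{circle}
Conditionally on $t_u$, the events that $u$ owns $uv$, for $v \in N(u)$, are
independent and have probabilities $\gamma(\theta_u - \theta_v)$.
\end{lemma}

\begin{proof}
If $t_u < t_v$ then $u$ owns $uv$ exactly when $\tau(u^+) > \tau(v^-)$, that
is, when
\[ t_v - t_u \,\,<\,\, \tfrac12 + \theta_u - \theta_v. \]
If $t_u > t_v$ then $u$ owns $uv$ exactly when $\tau(u^-) > \tau(v^+)$, that
is, when
\[ t_v - t_u + 1 \,\,<\,\, \tfrac12 + \theta_u - \theta_v. \]
In both cases the left hand side is the fractional part of $t_v - t_u$.
Given $t_u$, these fractional parts are independent and uniform on $[0,1)$.
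\end{proof}

We use two standard tools; see \cite{AS, BLM}. \emph{Bernstein's inequality}
states that a sum of independent Bernoulli variables with total mean $m$
exceeds $m+s$ with probability at most $\exp\bigl(-s^2/(2m+2s/3)\bigr)$. The
\emph{Lov\'asz Local Lemma} states that, with positive probability, none of
a finite family of events occurs, provided that each has probability at most
$1/(3(b+1))$ and is independent of the collection of all but at most $b$ of
the others. Our choice of $s$ in (\ref{constants}) gives
$s(s-3\Lambda) \geq 2(k+1)\Lambda$, and therefore
\begin{equation}
\label{small}
\exp\Bigl( - \frac{s^2}{2k+2+3s} \Bigr) \,\,\leq\,\, e^{-\Lambda}
\,\,=\,\, \frac{1}{3D(D^2+1)}.
\end{equation}

\medskip

\noindent {\sl Proof of Proposition \ref{loads}: }
Call $u \in L$ bad if it owns more than $k+1+s$ edges, anchors included.
Given $t_u$, the number of internal edges that it owns is a sum of
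independent Bernoulli variables with mean at most $k+1-f_u$, by Lemmas
\ref{potential} and \ref{circle}. By Bernstein's inequality and
(\ref{small}), the vertex $u$ is bad with probability at most
$e^{-\Lambda}$. This event is determined by the $t_v$ with
$v \in N(u) \cup \{u\}$. At most $D^2$ other vertices of $L$ lie within
distance two of $u$ in $G[L]$. The Local Lemma with $b = D^2$ shows that,
with positive probability, no vertex is bad.
\qed

\section{Layers and palettes}

It remains to find a layer and to choose the palettes. The degree bound in
the definition of a layer is what makes the Local Lemma applicable. Vertices
of larger degree are left in $W$. Their palettes play no role, since every
color in $C(u^+)$ is an option for an anchor at $u$.

\begin{lemma}
\label{existslayer}
Every non-empty graph of density at most $k$ has a layer.
\end{lemma}

\begin{proof}
Let $n = |V|$, and let $U$ be the set of vertices of degree at most $D$. The
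degrees sum to at most $2kn$, so at most $2kn/D = n/(k+1)$ vertices lie
outside $U$. Writing $m(S)$ for the number of edges that meet $S$, we get
\[ m(U) \,\,\leq\,\, kn \,\,\leq\,\, (k+1)\,|U|. \]
In particular $U$ is non-empty. Let $L$ be minimal under inclusion among the
non-empty subsets of $U$ with $m(L) \leq (k+1)|L|$. For a non-empty subset
$S \subseteq L$ we have $m(L \backslash S) \geq (k+1)|L \backslash S|$, by
minimality if $S \neq L$ and trivially if $S = L$. The left hand side of
(\ref{layer}) equals $m(L) - m(L \backslash S)$, so it is at most
$(k+1)|S|$.
\end{proof}

\begin{prop}
\label{palettes}
For $d = k+1+3s$, every layer has an admissible splitting.
\end{prop}

\begin{proof}
Fix $t$ and the order of the nodes as in Proposition \ref{loads}, and let
$\ell(x)$ be the load of the node $x$. Independently for each $u \in L$,
choose $C(u^+)$ uniformly among the subsets of $[d]$ of size
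$\ell(u^+) + s$. Since $\ell(u^+) + \ell(u^-) \leq d - 2s$, every palette
$C(x)$ is a uniformly random subset of $[d]$ of a fixed size, and
\begin{equation}
\label{slack}
|C(x)| \,\,\geq\,\, \ell(x) + s.
\end{equation}

Each node $x$ builds a transversal greedily. It goes through the internal
edges that it owns in a fixed order, and gives each the smallest option that
it has not yet used. Consider such an edge, joining $x$ to $x'$, and
condition on $C(x)$ and on the palettes met at the previous steps. By
(\ref{slack}), at least $s$ colors of $C(x)$ are unused. The node $x'$
belongs to a vertex not met before, so $C(x')$ is still a uniformly random
set, of size at least $s$. It misses all the unused colors with probability
at most
\[ (1 - s/d)^s \,\,\leq\,\, \exp(-s^2/d) \,\,\leq\,\, e^{-\Lambda}, \]
where the last step is (\ref{small}). If $x = u^+$, then the anchors at $u$
are treated last. They can take any unused colors of $C(u^+)$, and there are
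enough of these by (\ref{slack}).

A vertex $u$ owns at most $D$ edges. Hence the procedure fails at $u^+$ or
$u^-$ with probability at most $D e^{-\Lambda} = 1/(3(D^2+1))$. This event
is determined by the palettes of $u$ and of the vertices in $N(u)$. By the
Local Lemma with $b = D^2$, there are palettes for which no node fails.
\end{proof}

\noindent {\sl Proof of Theorem \ref{main}: }
We use induction on the number of vertices, starting from the empty graph.
Let $L$ be a layer as in Lemma \ref{existslayer}, and let
$W = V \backslash L$. The graph $G[W]$ has density at most $k$, so it is
independent in $\ell_\infty^d$ by induction. By Proposition \ref{palettes}
the layer $L$ has an admissible splitting. Theorem \ref{criterion} shows
that $G$ is independent in $\ell_\infty^d$.
\qed

\section{Algebraic independence}

We pass from the length map to the Laurent polynomials (\ref{laurent}) by
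taking initial terms, as in Draisma's approach to secant dimensions
\cite{Dr}.

\medskip

\noindent {\sl Proof of Corollary \ref{algebraic}: }
Suppose $d < a(G)$. By the theorem of Nash-Williams \cite{NW}, some
non-empty set $S$ has $e(S) > d(|S|-1)$. The $F_{uv}$ for the edges inside
$S$ are functions of $d(|S|-1)$ ratios of variables, so they are
algebraically dependent.

Now let $p$ be an independent placement in $\ell_\infty^d$, and give
$x_{v,i}$ the weight $p_i(v)$. Each $F_{uv}$ has a unique term of largest
weight. It is a multiple of $(x_{u,i}/x_{v,i})^{\pm 1}$, where $i$ is the
color of $uv$. The exponent vectors of these terms are the rows of the
Jacobian in Theorem \ref{charac}~(b), so they are linearly independent.
Distinct monomials in the $F_{uv}$ therefore have distinct initial
monomials. In a non-trivial linear combination of them, the initial terms of
largest weight cannot cancel.
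\qed

\medskip

For instance, let $K = \mathbb{C}$, let all coefficients equal $1/2$, and
put $x_{v,i} = \exp(\sqrt{-1}\,\varphi_{v,i})$. Then
$F_{uv} = \sum_i \cos(\varphi_{u,i} - \varphi_{v,i})$. Thus a union of $k$
forests is generically independent as a Euclidean framework on the flat
torus $(S^1)^d \subset \rr^{2d}$, once $d \geq k+1+3s$.

We close by pointing out where our argument falls short of
$\iota(G) = a(G)$. One of the three summands $s$ in $k+1+3s$ absorbs the
fluctuation of the loads in Proposition \ref{loads}. The other two keep the
palettes large enough to meet in Proposition \ref{palettes}. The colors that
a vertex leaves unused are roots of the monochrome forests, so these forests
need not be connected. For the same reason, Theorem \ref{main} gives no
information on how many edge-disjoint spanning trees force a graph to be
rigid in $\ell_\infty^d$.

\end{document}
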